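\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\result}[1]{\boxed{\parbox{0.82\linewidth}{#1}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{\textbf{Gravitational waves in non-local gravity\\ beyond the linear approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which linear gravitational waves of the localized theory $R\,[1+f(\Box^{-1}R)]$ are first-order approximations of exact vacuum solutions. On a generic flat background all of them are. On the critical backgrounds, where a scalar mode of arbitrary mass has been reported, they must obey an additional quadratic equation. We solve this equation for wave packets with any discrete or continuous spectrum of real masses, assuming that $3f''\neq f'$ on the background, as is always the case for $R+a_1R\Box^{-1}R$. Every massive component is excluded. Exactly two families of massless scalar packets survive, and they cannot be superposed. At finite amplitude, we show that no periodic subluminal plane wave exists when $f$ is strictly monotone, and we find all the plane-fronted waves that depend only on a null phase. These carry plus, cross and breathing polarizations, so the $E(2)$ class $N_3$ holds exactly, for every $f$, with a massless scalar mode. Massive modes that do extend to exact solutions arise from higher powers of $\Box^{-1}$.
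\end{abstract}

\section{Introduction}

Non-local terms appear in a field theory when some of its degrees of freedom are eliminated. This happens classically in dispersive media, and at the quantum level when loops of light fields are included in an effective action. In gravity, such terms have been proposed as an alternative to dark energy. A basic example is the Deser--Woodard model \cite{DW}, in which the curvature $R$ is multiplied by a function of $\Box^{-1}R$. It can be written in local form with two scalar fields \cite{NO}, whose kinetic matrix has been studied in connection with ghosts \cite{NOSZ,DFS}.

Gravitational waves (GWs) can distinguish these theories from General Relativity through their speed and polarizations \cite{CCN}. Capozziello and Capriolo \cite{CC} linearized the model $R+a_1R\Box^{-1}R$ around flat space, with constant values $\phi_0,\lambda_0$ of the two scalars. Under the condition
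\begin{equation}\label{critCC}
1+a_1\phi_0-\lambda_0=6a_1
\end{equation}
they found a massive scalar wave, with a mass that the action does not fix. At lowest order in the deviation of its speed from that of light, this wave is a breathing mode, and the $E(2)$ class is $N_3$. When \eqref{critCC} fails, they retained only the tensor modes. The analysis was extended to higher powers of $\Box^{-1}$ in \cite{Cap}. Emission by sources was studied in \cite{CP,Carleo,CCCL}. In particular, Ref.~\cite{CCCL} finds a massless scalar mode away from \eqref{critCC} and maintains the massive one when \eqref{critCC} holds.

In all these works the spectrum is read from the linearized equations. However, a solution of the linearized equations need not approximate any solution of the full ones. This phenomenon, called linearization instability, is known both in General Relativity \cite{BD,FM} and in modified gravity \cite{Altas}. To our knowledge, it has not been examined for the waves just described.

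Here we carry out this examination for a general smooth function $f(\Box^{-1}R)$. Our main result is a necessary and sufficient condition for a wave packet to come from exact solutions. For the model of \cite{CC} it reads as follows. If \eqref{critCC} fails, every linear wave comes from exact solutions. If \eqref{critCC} holds, a wave packet does so if and only if $\delta\phi=0$ or $\delta\lambda=0$, and it is then massless. The massive mode is therefore an artifact of linearization. The breathing polarization and the class $N_3$, on the other hand, hold much more generally than was shown in \cite{CC}. They require neither \eqref{critCC}, nor a linear $f$, nor an expansion in amplitude or speed.

In Sec.~\ref{a} we write the field equations in the form that we need. In Sec.~\ref{b} we pass from linear to exact solutions and obtain the quadratic condition, which is solved in Sec.~\ref{c}. Higher powers of $\Box^{-1}$ are considered in Sec.~\ref{h}. In Secs.~\ref{d} and \ref{e} we find the travelling waves of finite amplitude and compute their polarizations. Sec.~\ref{f} contains the conclusions and the limits of the analysis.

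\section{Localization of the action and the Einstein frame}\label{a}

We consider, in vacuum, the action
\begin{equation}\label{action}
S[g]=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,R\left[1+f(\Box^{-1}R)\right],
\end{equation}
with $f$ smooth. The model of \cite{CC} is $f(\phi)=a_1\phi$, $a_1\neq0$. We use the signature $(-,+,+,+)$. The equations of this section are invariant under $g\to-g$, so they can be compared directly with those of \cite{CC}.

Following \cite{NO}, we impose $\Box\phi=R$ with a multiplier $\lambda$ and obtain
\begin{equation}
S[g,\phi,\lambda]=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\left[FR-\nabla\phi\cdot\nabla\lambda\right],
\qquad F=1+f(\phi)-\lambda .
\end{equation}
The field equations are
\begin{gather}
\left(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)F-\nabla_{(\mu}\phi\nabla_{\nu)}\lambda+\tfrac12g_{\mu\nu}\nabla\phi\cdot\nabla\lambda=0,\label{E1}\\
\Box\phi=R,\qquad \Box\lambda=-f'R.\label{E2}
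\end{gather}
An exact solution means a smooth solution of \eqref{E1} and \eqref{E2} with $F\neq0$. As in \cite{CC}, the initial data of $\phi$ and $\lambda$ are left free. A fixed prescription for $\Box^{-1}$, such as the retarded one, selects a subset of these solutions \cite{DW13,FMM}. Our non-existence results therefore hold for any such prescription, while our existence results refer to the localized theory.

The trace of \eqref{E1} is
\begin{equation}\label{trace}
FR=3\Box F+\nabla\phi\cdot\nabla\lambda ,
\end{equation}
and $\Box\lambda=-f'\Box\phi$ is equivalent to
\begin{equation}\label{boxF}
\Box F=2f'\Box\phi+f''(\nabla\phi)^2 .
\end{equation}
Eliminating $R$ and $\Box F$, we get
\begin{equation}\label{S}
\boxed{D\,\Box\phi=\nabla\phi\cdot\left(\nabla\lambda+3f''\nabla\phi\right),\qquad \Box\lambda+f'\Box\phi=0,\qquad D\equiv F-6f'}\ .
\end{equation}
Conversely, \eqref{trace} and \eqref{S} give $FR=F\Box\phi$. Hence \eqref{S} can replace \eqref{E2}.

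By \eqref{trace}, Eq.~\eqref{E1} is equivalent to
$FR_{\mu\nu}=\nabla_\mu\nabla_\nu F+\frac12g_{\mu\nu}\Box F+\nabla_{(\mu}\phi\nabla_{\nu)}\lambda$.
Let $F_0$ be a constant with the sign of $F$, and set $\hat g_{\mu\nu}=(F/F_0)g_{\mu\nu}$ and $X^A=(\phi,\lambda)$. The conformal transformation law of the Ricci tensor turns this equation into
\begin{equation}\label{Ein}
\boxed{\hat R_{\mu\nu}=\mathcal G_{AB}\,\partial_\mu X^A\partial_\nu X^B,\qquad
\mathcal G=\frac{3\,dF^2}{2F^2}+\frac{d\phi\,d\lambda}{F}}\ .
\end{equation}
This is the known Einstein frame form of the theory \cite{NOSZ,DFS}. Since $\det\mathcal G=-D/(4F^3)$, the field-space metric degenerates at $D=0$. For $F>0$ this is the boundary of the ghost-free region of \cite{NOSZ}, and for linear $f$ it is the condition \eqref{critCC}.

We shall use two further facts. First, for any scalar $Y$,
\begin{equation}\label{boxes}
\hat\Box Y=\frac{F_0}{F^2}\nabla^\mu\left(F\nabla_\mu Y\right).
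\end{equation}
Second, Eqs.~\eqref{S} are the Euler--Lagrange equations of
$\int\sqrt{-\hat g}\,\hat g^{\mu\nu}\mathcal G_{AB}\partial_\mu X^A\partial_\nu X^B$ at fixed $\hat g$. Indeed, with $(\phi,F)$ as independent fields, varying $\phi$ gives \eqref{boxF}, and varying $F$ gives $F\Box\phi=3\Box F+\nabla\phi\cdot\nabla\lambda$. By diffeomorphism invariance, Eqs.~\eqref{S} then imply the conservation of the stress tensor associated with \eqref{Ein}, whether or not $D$ vanishes.

\section{The weak field limit and its continuation to exact solutions}\label{b}

We perturb the constant solution $(\eta_{\mu\nu},\phi_0,\lambda_0)$ by smooth fields $(h_{\mu\nu},\delta\phi,\delta\lambda)$ on $\mathbb R^4$. A subscript $0$ denotes a background value, and $F_0\neq0$. We set
\begin{equation}
f_1=f'(\phi_0),\qquad f_2=f''(\phi_0),\qquad
\delta F=f_1\delta\phi-\delta\lambda,\qquad \delta D=\delta F-6f_2\delta\phi .
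\end{equation}
The background is called \emph{regular} if $D_0\neq0$ and \emph{critical} if $D_0=0$. Operators acting on perturbations are the flat ones.

Equation \eqref{Ein} says that $h_{\mu\nu}+\eta_{\mu\nu}\delta F/F_0$ solves the linearized vacuum Einstein equations. It can therefore be put in transverse-traceless gauge \cite[Sec.~4.4]{Wald}. Up to gauge, the general linear wave is
\begin{equation}\label{lin}
h_{\mu\nu}=h^{TT}_{\mu\nu}-\frac{\delta F}{F_0}\eta_{\mu\nu},\qquad
\Box h^{TT}_{\mu\nu}=0,\qquad D_0\,\Box\delta\phi=0,\qquad \Box(\delta\lambda+f_1\delta\phi)=0 .
\end{equation}
On a regular background all the fields are massless. On a critical one,
\begin{equation}\label{weyl}
h_{\mu\nu}=-\tfrac13\eta_{\mu\nu}\,\delta\phi,\qquad \delta\lambda=-f_1\delta\phi
\end{equation}
solves \eqref{lin} for an \emph{arbitrary} function $\delta\phi$. The massive wave of \cite{CC} is the choice $\Box\delta\phi=M^2\delta\phi$, which explains why $M$ is undetermined.

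We call a linear wave \emph{integrable} if, on every ball $\Omega\subset\mathbb R^4$, there are exact solutions $(g_\epsilon,\phi_\epsilon,\lambda_\epsilon)$, defined for small $\epsilon>0$, such that
\begin{equation}\label{def}
\epsilon^{-1}\left(g_\epsilon-\eta,\ \phi_\epsilon-\phi_0,\ \lambda_\epsilon-\lambda_0\right)\longrightarrow(h,\delta\phi,\delta\lambda)
\quad\text{in }C^2(\Omega)\text{ as }\epsilon\to0 .
\end{equation}
No boundary condition is imposed on the exact solutions, and no expansion beyond first order is assumed. The notion is gauge invariant, since a family can be pulled back by the flow of a vector field.

\subsection*{Construction of exact solutions}

All our integrability statements follow from one construction. It adapts the usual argument for the linearization stability of flat space \cite{CBD,BRS}. Consider a system for a metric $\hat g$ and a set of scalars $Y$,
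\begin{equation}\label{sys}
\hat R_{\mu\nu}=\epsilon^2S_{\mu\nu}(\epsilon,\hat g,Y,\partial Y),\qquad
\hat\Box Y=Q(\epsilon,\hat g,Y,\partial Y).
\end{equation}
We assume that $S_{\mu\nu}$ and $Q$ are covariant, and smooth for $(\epsilon,Y)$ near $\{0\}\times\mathcal O$, where $\mathcal O$ is open. We also assume that, for $\epsilon\ne0$, the second equation implies the conservation of $S_{\mu\nu}-\frac12\hat g_{\mu\nu}S^\rho{}_\rho$. Let $\bar Y:\mathbb R^4\to\mathcal O$ be a smooth solution of the second equation for $\epsilon=0$ and $\hat g=\eta$, and let $h^{TT}$ be any transverse-traceless wave.

Given $\Omega$, choose a ball $B\subset\{t=0\}$ whose Minkowskian domain of dependence contains $\overline\Omega$ in its interior. On $B$ take unit lapse, zero shift, the scalar data of $\bar Y$, and
\begin{equation}
\hat g_{ij}=(1+\psi)\delta_{ij}+\epsilon h^{TT}_{ij},\qquad
K_{ij}\equiv\tfrac12\partial_t\hat g_{ij}=\tfrac{\epsilon}{2}\partial_th^{TT}_{ij}+\partial_iZ_j+\partial_jZ_i-\tfrac12\delta_{ij}\partial_lZ_l ,
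\end{equation}
where $\psi$ and $Z_i$ vanish on $\partial B$. Fix a large integer $m$ and $0<\alpha<1$. The Hamiltonian and momentum constraints define a smooth map from $(\epsilon,\psi,Z)\in\mathbb R\times C^{m+2,\alpha}(\overline B)$, near the origin, to $C^{m,\alpha}(\overline B)$. Its derivative in $(\psi,Z)$ at the origin is
\begin{equation}
(\psi,Z_i)\longmapsto(-2\Delta\psi,\ \Delta Z_i),
\end{equation}
which is an isomorphism under Dirichlet conditions. At $\psi=Z=0$ the map is $O(\epsilon^2)$, because $h^{TT}$ satisfies the linearized constraints and the source carries the factor $\epsilon^2$. The implicit function theorem thus gives a solution of the constraints with $(\psi,Z)=O(\epsilon^2)$. It is smooth inside $B$ by elliptic regularity.

We fix $\partial_t\hat g_{0\mu}$ by the harmonic gauge condition. These derivatives are $O(\epsilon^2)$, because $h^{TT}$ satisfies the linearized condition. In harmonic gauge, \eqref{sys} reduces to a system of quasilinear wave equations, solved at $\epsilon=0$ by $(\eta,\bar Y)$. We now use two standard results \cite{CB,Ring}. First, a solution of such a system persists on compact subsets of the interior of its domain of dependence under small changes of the data and coefficients, and depends differentiably on them. Second, the constraints and the conservation of the stress tensor propagate the harmonic condition.

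We thus have solutions of \eqref{sys} on $\Omega$ for small $\epsilon$. The first variation of $\hat g$ solves the flat wave equation with the data of $h^{TT}$, so it equals $h^{TT}$. Therefore
\begin{equation}\label{exist}
\hat g=\eta+\epsilon h^{TT}+o(\epsilon),\qquad Y=\bar Y+o(1)\qquad\text{in }C^2(\Omega).
\end{equation}

\subsection*{Regular and critical backgrounds}

Set $X=X_0+\epsilon Y$ and $\bar Y=(\delta\phi,\delta\lambda)$. If $D_0\neq0$, Eqs.~\eqref{S} can be solved for $\Box\phi$ and $\Box\lambda$. Together with \eqref{Ein} and \eqref{boxes}, they take the form \eqref{sys} with $Q=O(\epsilon)$. Inserting \eqref{exist} in $g=(F_0/F)\hat g$ reproduces \eqref{lin}. Hence
\begin{equation}\label{R1}
\result{On a regular background every linear wave is integrable, for every $f$.}
\end{equation}

If $D_0=0$, both sides of the first equation in \eqref{S} are of second order. For a family obeying \eqref{def}, we divide that equation by $\epsilon^2$ and let $\epsilon\to0$. This gives
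\begin{equation}\label{quad}
\boxed{\delta D\,\Box\delta\phi=\partial\delta\phi\cdot\partial\left(\delta\lambda+3f_2\delta\phi\right)}\ .
\end{equation}
Only first-order fields occur here, so no higher-order correction can compensate for a violation of \eqref{quad}.

Conversely, suppose that \eqref{quad} holds and that $\delta D$ has no zeros. Let $\mathcal O$ be the set on which the linear function $\delta D(Y)$ is non-zero. The function $\epsilon^{-1}D(X_0+\epsilon Y)$ is smooth and non-zero near $\{0\}\times\mathcal O$. Dividing by it, we again obtain a system of the form \eqref{sys}. At $\epsilon=0$ its scalar equations are \eqref{quad} and the last equation in \eqref{lin}, so \eqref{exist} applies. Hence
\begin{equation}\label{R2}
\result{On a critical background, Eq.~\eqref{quad} is necessary for integrability. It is also sufficient if $\delta D$ has no zeros.}
\end{equation}
Oscillating waves generally do have zeros of $\delta D$. We treat them next.

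\section{Gravitational wave packets on the critical background}\label{c}

In this section $D_0=0$. We define $\beta(\phi)=3f''-f'$ and assume
\begin{equation}\label{beta}
\beta_0=3f_2-f_1\neq0 .
\end{equation}
For the model of \cite{CC} this is automatic, since $\beta_0=-a_1$. Introduce
\begin{equation}
p=\delta\phi,\qquad q=\delta\lambda+3f_2\delta\phi,\qquad
u=q+\beta_0p=-\delta D,\qquad v=q-\beta_0p=\delta\lambda+f_1\delta\phi .
\end{equation}
The linear scalar equations reduce to $\Box v=0$, and \eqref{quad} becomes
\begin{equation}\label{pq}
u\,\Box p+\partial p\cdot\partial q=0 .
\end{equation}
We have $\Box u=2\beta_0\Box p$ and $(\partial u)^2-(\partial v)^2=4\beta_0\,\partial p\cdot\partial q$. Thus \eqref{pq} is equivalent to
\begin{equation}\label{uv}
2u\Box u+(\partial u)^2=(\partial v)^2,\qquad\text{that is,}\qquad
(\partial u)^2=\Box\left(u^2-\tfrac12v^2\right).
\end{equation}

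The massive wave \eqref{weyl} already fails this test locally. It has $v=0$ and $\Box u=M^2u$ with $M>0$. On an open set where $u\neq0$, the function $s=\ln|u|$ would satisfy $(\partial s)^2=-2M^2$ and $\Box s=3M^2$. Applying $\Box$ to the first relation gives $\partial_\mu\partial_\nu s\,\partial^\mu\partial^\nu s=0$. The Hessian of $s$ annihilates the timelike vector $\partial^\mu s$, so this expression is a sum of squares. The Hessian must then vanish, which contradicts $\Box s=3M^2$.

One could still hope to satisfy \eqref{uv} by combining different masses or by adding massless waves. We therefore consider general \emph{wave packets}, that is, real functions $w=w_++\overline{w_+}$ with
\begin{equation}\label{packet}
w_+(t,\bx)=\int d\mu(M)\int\frac{d^3\bk}{(2\pi)^{3/2}}\,\A(M,\bk)\,e^{i(\bk\cdot\bx-\omega t)},
\qquad \omega=\sqrt{M^2+|\bk|^2}.
\end{equation}
Here $\mu$ is any finite positive measure on $[0,\infty)$, and $\A$ is measurable with
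\begin{equation}\label{norm}
\int d\mu(M)\,\big\|(1+\omega)^N\A(M,\cdot)\big\|_{L^2(\mathbb R^3)}<\infty\qquad\text{for every }N .
\end{equation}
The mass spectrum may be discrete or continuous, and it may contain $M=0$ or accumulate there. Packets form a vector space, and all their derivatives are bounded in $L^2(\mathbb R^3)$ uniformly in time. We assume that $\delta\phi$ and $\delta\lambda$ are packets satisfying $\Box v=0$ and \eqref{uv}. The tensor part $h^{TT}$ is unrestricted.

\subsection*{Exclusion of the massive components}

Integrating \eqref{uv} over space gives
\begin{equation}
\int d^3\bx\left[(\partial_tu)^2-|\nabla u|^2\right]=\frac{d^2\mathcal N}{dt^2},\qquad
\mathcal N(t)=\int d^3\bx\left(u^2-\tfrac12v^2\right),
\end{equation}
where $\mathcal N$ and its derivatives are bounded. We integrate in time against the weight
\begin{equation}
W_T(t)=\frac{1}{1+t^2/T^2},\qquad
\widetilde W_T(s)=\int dt\,W_T(t)\,e^{-ist}=\pi Te^{-T|s|}.
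\end{equation}
Since $\int|W_T''|\,dt=O(1/T)$, two integrations by parts yield
\begin{equation}\label{IT}
I_T\equiv\int d^4x\,W_T\left[(\partial_tu)^2-|\nabla u|^2\right]\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

We now compute $I_T$ from the amplitude $\A$ of $u$. Put $\xi=\omega-|\bk|\geq0$, and let $\omega'$ and $\xi'$ refer to a second mass $M'$ at the same $\bk$. Then
\begin{equation}
\omega\omega'-|\bk|^2=\xi\xi'+2|\bk|\min(\xi,\xi')+|\bk|\,|\xi-\xi'| .
\end{equation}
With $d\nu=d^3\bk\,d\mu(M)\,d\mu(M')$, Plancherel's theorem gives $I_T=2(J_1+J_2+J_3)-2\,\mathrm{Re}\,J_4$, where
\begin{align}
J_1&=\int d\nu\;\xi\xi'\,\widetilde W_T(\xi-\xi')\,\A(M,\bk)\overline{\A(M',\bk)},\\
J_2&=\int d\nu\;2|\bk|\min(\xi,\xi')\,\widetilde W_T(\xi-\xi')\,\A(M,\bk)\overline{\A(M',\bk)},\\
J_3&=\int d\nu\;|\bk|\,|\xi-\xi'|\,\widetilde W_T(\xi-\xi')\,\A(M,\bk)\overline{\A(M',\bk)},\\
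J_4&=\int d\nu\,\left(\omega\omega'+|\bk|^2\right)\widetilde W_T(\omega+\omega')\,\A(M,\bk)\A(M',-\bk).
\end{align}
All four integrals converge absolutely, by \eqref{norm} and the Cauchy--Schwarz inequality in $\bk$.

The last two tend to zero. In $J_3$, the factor $|\xi-\xi'|\,\widetilde W_T(\xi-\xi')$ is bounded by $\pi$ and tends to zero pointwise, so dominated convergence applies. In $J_4$ we use $\omega\omega'+|\bk|^2\leq\frac12(\omega+\omega')^2$ and $s^2\widetilde W_T(s)\leq\pi/T$.

The first two are non-negative. Writing $\min(\xi,\xi')=\int_0^\infty ds\,\mathbf 1_{\xi>s}\mathbf 1_{\xi'>s}$, we find
\begin{align}
J_1&=\int d^4x\,W_T\left|\left(i\partial_t-\sqrt{-\Delta}\right)u_+\right|^2,\\
J_2&=\int d^3\bk\;2|\bk|\int_0^\infty ds\int dt\,W_T\left|\int_{\xi>s}d\mu(M)\,\A(M,\bk)\,e^{-i\omega t}\right|^2 .
\end{align}
Thus \eqref{IT} forces $J_1\to0$. But $W_T$ is positive and non-decreasing in $T$, so $J_1$ vanishes for every $T$. Hence $i\partial_tu_+=\sqrt{-\Delta}\,u_+$, and $\Box u=0$. Together with $\Box v=0$, \eqref{beta} and \eqref{pq}, this gives
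\begin{equation}\label{massless}
\boxed{\Box p=\Box q=0,\qquad \partial p\cdot\partial q=0}\ .
\end{equation}

\subsection*{Splitting into two branches}

At fixed $\bk\neq0$, the frequencies of $w_+$ and $\overline{w_+}$ lie in the disjoint sets $[|\bk|,\infty)$ and $(-\infty,-|\bk|]$. By \eqref{massless}, we can therefore write $p_+$ and $q_+$ in the form \eqref{packet} with the single mass $M=0$. For such waves the Strichartz inequality \cite{Str} states that
\begin{equation}\label{stri}
\|w_+\|_{L^4(\mathbb R^4)}\leq \mathrm{const}\cdot\big\|\,|\bk|^{1/2}\A\big\|_{L^2(\mathbb R^3)} .
\end{equation}
All the products below thus belong to $L^2(\mathbb R^4)$. Equation \eqref{massless} gives $\Box(pq)=0$. The Fourier transform of $pq$ is then an $L^2$ function supported on the light cone, which has measure zero. Hence
\begin{equation}\label{three}
0=pq=p_+q_++\overline{p_+q_+}+\left(p_+\overline{q_+}+\overline{p_+}\,q_+\right).
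\end{equation}

The sum of two future null vectors is future causal, while their difference is never timelike. The three terms in \eqref{three} therefore have Fourier supports in $\omega\geq|\bk|$, $\omega\leq-|\bk|$ and $|\omega|\leq|\bk|$, respectively. This is immediate for compactly supported amplitudes, and it follows in general by approximation, using \eqref{stri}. The three regions overlap in a set of measure zero, so each term vanishes. In particular $p_+q_+=0$.

Suppose that $p\not\equiv0$. Then $q_+$ vanishes on some open set $(t_1,t_2)\times B$. At fixed $\bx$, the function $q_+$ is holomorphic for $\mathrm{Im}\,t<0$ and continuous up to the real axis. By the Schwarz reflection principle, it vanishes on the whole half-plane when $\bx\in B$. Now $q_+(-i,\bx)$ has Fourier amplitude $e^{-|\bk|}\A(\bk)$, so it is real analytic in $\bx$. As it vanishes on $B$, it vanishes everywhere, and $\A=0$. We conclude that
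\begin{equation}\label{alt}
p\equiv0\qquad\text{or}\qquad q\equiv0 .
\end{equation}

\subsection*{Integrability of the two branches}

It remains to show that both alternatives are realized. We use the familiar method of lifting Einstein-scalar solutions along a geodesic of field space (see, e.g., \cite{BBQ}). Here the geodesic has to cross the curve on which $\mathcal G$ degenerates. Such crossings are known to be possible only in special directions \cite{KK,PR}, so we construct the curves directly.

Let $(\Phi(\tau),\Lambda(\tau))$ be a smooth curve through $(\phi_0,\lambda_0)$ at $\tau=0$, with
\begin{equation}\label{ode}
D\,\ddot\Phi=\dot\Phi\left(\dot\Lambda+3f''\dot\Phi\right),\qquad \ddot\Lambda+f'\ddot\Phi=0,
\end{equation}
where a dot denotes $d/d\tau$. By the chain rule, $\phi=\Phi(\tau(x))$ and $\lambda=\Lambda(\tau(x))$ solve \eqref{S} whenever $\Box\tau=0$. Define $\sigma=\int_0^\tau(F_0/F)\,d\tau$. Using \eqref{boxes}, we see that all the field equations hold if
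\begin{equation}\label{ES}
\hat R_{\mu\nu}=C\,\partial_\mu\sigma\,\partial_\nu\sigma,\qquad \hat\Box\sigma=0,\qquad
C=F_0^{-2}\left(\tfrac32\dot F^2+F\dot\Phi\dot\Lambda\right).
\end{equation}
The coefficient $C$ is constant, because \eqref{ode} gives $F_0^2\dot C=\dot F\,(3\ddot F+\dot\Phi\dot\Lambda-F\ddot\Phi)=0$. With $\sigma=\epsilon Y$, Eqs.~\eqref{ES} have the form \eqref{sys}, with $Q=0$ and $\mathcal O=\mathbb R$. Hence every linear wave with
\begin{equation}
(\delta\phi,\delta\lambda)=\big(\dot\Phi(0),\dot\Lambda(0)\big)\,\bar Y,\qquad \Box\bar Y=0,
\end{equation}
is integrable, whatever the zeros of $\bar Y$.

For the branch $p=0$ we take $\Phi=\phi_0$ and $\Lambda=\lambda_0+\tau$.

For the branch $q=0$ we need the initial velocity $(1,-3f_2)$. If $f$ is linear, we can take $\Phi=\phi_0+\tau$ and $\Lambda=\lambda_0$. In general, consider the following vector field in three variables $(\phi,D,\zeta)$:
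\begin{equation}\label{vf}
D\,\partial_\phi-D(\beta+\zeta)\,\partial_D+\left[3f'''D+\zeta(\beta-\zeta)\right]\partial_\zeta .
\end{equation}
It vanishes at $(\phi_0,0,0)$. Its linearization there has the eigenvalues $0$, $\beta_0$ and $-\beta_0$, and the last has the eigenvector $(1,-\beta_0,\frac32f'''(\phi_0))$. By \eqref{beta} and the stable (or unstable) manifold theorem, there is a smooth invariant curve tangent to this eigenvector. It is a graph $(D(\phi),\zeta(\phi))$, on which $D$ has a simple zero at $\phi_0$ and $\zeta(\phi_0)=0$. So $\zeta/D$ is smooth, and
\begin{equation}\label{graph}
\frac{dD}{d\phi}=-(\beta+\zeta),\qquad \frac{d\zeta}{d\phi}=3f'''+(\beta-\zeta)\frac{\zeta}{D}.
\end{equation}
Let $\Phi$ solve the regular equation $\ddot\Phi=(\zeta/D)\dot\Phi^2$, with $\Phi(0)=\phi_0$ and $\dot\Phi(0)=1$. Put $\Lambda=1+f-6f'-D$, evaluated at $\Phi$, so that $D=F-6f'$ along the curve and $\Lambda(0)=\lambda_0$. Then \eqref{graph} gives
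\begin{equation}
\dot\Lambda=(\zeta-3f'')\dot\Phi,\qquad
\ddot\Lambda=(\beta-\zeta)\ddot\Phi+(\zeta-3f'')\ddot\Phi=-f'\ddot\Phi .
\end{equation}
Thus \eqref{ode} holds, with the required initial velocity.

Combining this construction with \eqref{R2}, \eqref{massless} and \eqref{alt}, we obtain our main result:
\begin{equation}\label{R3}
\result{Let $F_0=6f_1\neq0$ and $3f_2\neq f_1$. A linear wave whose scalar parts are packets, with any mass spectrum, is integrable if and only if
\[
\delta\phi\equiv0\qquad\text{or}\qquad\delta\lambda+3f_2\,\delta\phi\equiv0 .
\]
In both cases $\Box\delta\phi=\Box\delta\lambda=0$, and $h^{TT}$ is arbitrary.}
\end{equation}
In particular, the sum of two non-zero packets from different branches is not integrable. Superposition fails however small the amplitudes are.

On the two branches, $C=3/(2F_0^2)$ and $C=3\beta_0^2/(2F_0^2)$, respectively. Both values are positive, so each branch is General Relativity coupled to a massless scalar of positive energy.

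If one also imposes $\delta\lambda=-f_1\delta\phi$, as in \eqref{weyl} and in \cite{CCCL}, then $q=\beta_0p$. Either alternative now forces $p=q=0$, and only the tensor packets remain.

The exclusion of massive modes also holds for sums of monochromatic waves. Let $u=\sum_n\A_ne^{ik_n\cdot x}$ be real, with distinct $k_n$, and let $v$ be a sum of the same kind. Assume that both series converge absolutely together with their first two derivatives. The spacetime mean of \eqref{uv} is
\begin{equation}
\sum_nM_n^2\,|\A_n|^2=0,\qquad M_n^2=-k_n\cdot k_n .
\end{equation}
If no $k_n$ is spacelike, every massive amplitude vanishes. This hypothesis cannot be dropped. The functions $v=0$ and $u=(2+\cos t\cos z)^{2/3}$ solve \eqref{uv}, because $\Box u^{3/2}=0$. They define an integrable wave by \eqref{R2}, although $\Box u\neq0$. Its timelike harmonics are necessarily accompanied by spacelike ones.

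\section{Massive waves via higher powers of $\Box^{-1}$}\label{h}

It is useful to compare \eqref{R3} with the theories $R+\sum_{j=1}^na_jR\Box^{-j}R$, $n\geq2$, whose linear massive modes were found in \cite{Cap}. Their localized Lagrangian is
\begin{equation}
FR-\sum_{j=1}^n\nabla\phi_j\cdot\nabla\lambda_j-\sum_{j=2}^n\lambda_j\phi_{j-1},\qquad
F=1+\sum_{j=1}^na_j\phi_j-\lambda_1 .
\end{equation}
The scalar equations are $\Box\phi_1=R$, $\Box\phi_j=\phi_{j-1}$ for $j\geq2$, and $\Box\lambda_j=\lambda_{j+1}-a_jR$, with $\lambda_{n+1}=0$. On a constant flat background only $\phi_n$ and $\lambda_1$ can be non-zero, so the potential and its gradient vanish there.

The Einstein frame kinetic metric is $\frac32F^{-2}dF^2+F^{-1}\sum_jd\phi_j\,d\lambda_j$. The first term has rank one, and adding it multiplies the non-zero determinant of the second by $1-6a_1/F$. If $F_0\neq0,6a_1$, the substitution $X=X_0+\epsilon Y$ therefore gives a system of the form \eqref{sys}. At $\epsilon=0$ its scalar equations are the linearized ones, so every linear wave is integrable.

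To exhibit the massive waves, let $\Box\rho=M^2\rho$ with $M>0$, and set
\begin{equation}
\delta\phi_j=M^{-2j}\rho,\qquad
\delta\lambda_j=-\sum_{l=j}^na_lM^{-2(l-j+1)}\rho,\qquad
h_{\mu\nu}=-\frac{\delta F}{F_0}\eta_{\mu\nu}.
\end{equation}
Then $\delta F=2\sum_ja_jM^{-2j}\rho$, and the linearized curvature is $R^{(1)}=3M^2\delta F/F_0$. The linear equations hold precisely when $R^{(1)}=\rho$. Hence
\begin{equation}\label{R4}
\result{If $F_0\neq0,6a_1$, each positive root $M^2$ of $F_0=6\sum_{j=1}^na_jM^{2-2j}$ gives massive scalar waves that are integrable.}
\end{equation}
In the opposite signature, $a_j$ is replaced by $(-1)^{j-1}a_j$. For $n=2$ the mass is given by $M^2=6a_2/(F_0-6a_1)$. The undetermined mass of \cite{CC} corresponds to the indeterminate form $0/0$ of this expression.

\section{Exact travelling waves and polarizations via geodesic deviation}\label{d}

We return to \eqref{action} and drop the assumption of small amplitude. A \emph{travelling wave} is an exact solution whose components, in some coordinates $(\theta,y^1,y^2,y^3)$, depend only on the phase $\theta$. It is \emph{massive} if $g^{\theta\theta}<0$ and \emph{null} if $g^{\theta\theta}=0$. These are the exact counterparts of plane waves with timelike and null wave vectors.

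Equations \eqref{E2} and \eqref{trace} imply the identity
\begin{equation}\label{div}
\nabla^\mu\left(F\nabla_\mu\phi-3\nabla_\mu F\right)=\nabla\phi\cdot\nabla(\lambda+F)=f'(\phi)\,(\nabla\phi)^2 .
\end{equation}
For a massive wave that is periodic in $\theta$, integration over one period gives
\begin{equation}
\oint d\theta\,\sqrt{-g}\,g^{\theta\theta}f'(\phi)\,(\partial_\theta\phi)^2=0 .
\end{equation}
If $f$ is strictly monotone, the integrand has one sign and must vanish. So $f(\phi)$, and hence $\phi$, is constant. It follows that $R=0$ and $\Box\lambda=0$, so $\sqrt{-g}\,g^{\theta\theta}\partial_\theta\lambda$ is constant. This constant vanishes at a maximum of $\lambda$, so $\lambda$ is constant too, and \eqref{E1} gives $R_{\mu\nu}=0$.

The surfaces of constant $\theta$ are flat and spacelike, and their unit normals are geodesic because the lapse depends only on $\theta$. By the Raychaudhuri equation, the derivative of their mean curvature along the normals is $-K_{ij}K^{ij}$. Periodicity forces $K_{ij}=0$, and the metric is flat. Hence
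\begin{equation}\label{R5}
\result{If $f$ is strictly monotone, every periodic massive travelling wave is flat spacetime with constant $\phi$ and $\lambda$.}
\end{equation}
No assumption on the amplitude, on $D$ or on $\beta$ is needed here.

Now consider a null wave, with $f$ arbitrary. Put $k_\mu=\partial_\mu\theta$ and $k^\mu=\hat g^{\mu\nu}k_\nu$. Then $k^\theta=0$, and $k^j$ spans the kernel of the degenerate $3\times3$ matrix $\hat g_{ij}$. The Christoffel symbols satisfy
$\hat\Gamma_{\rho i\sigma}=\frac12(k_\sigma\partial_\theta\hat g_{\rho i}-k_\rho\partial_\theta\hat g_{\sigma i})$. Since $k^\theta=0$, only one term of the Ricci tensor contributes to $\hat R_{ij}$:
\begin{equation}
\hat R_{ij}=-\hat\Gamma^\rho_{i\sigma}\hat\Gamma^\sigma_{j\rho}=-\tfrac12s_is_j,\qquad
s_i=k^j\partial_\theta\hat g_{ij}=-\hat g_{ij}\,\partial_\theta k^j .
\end{equation}
Equation \eqref{Ein} gives $\hat R_{ij}=0$. So $\partial_\theta k^j$ is proportional to $k^j$, and the direction of $k^j$ is constant. We choose $y^3$ along it, so that $g_{3i}=0$. Shifts of the $y^i$ by functions of $\theta$ remove $g_{\theta1}$, $g_{\theta2}$ and $g_{\theta\theta}$. After a reparametrization $U=U(\theta)$, the metric $g$ has the Rosen form $-2\,dU\,dy^3+\gamma_{ab}(U)\,dy^ady^b$, with $a,b=1,2$. The standard change to Brinkmann coordinates \cite{SKMHH} then gives
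\begin{equation}\label{pp}
ds^2=-2\,dU\,dV-E_{ab}(U)\,x^ax^b\,dU^2+\delta_{ab}\,dx^adx^b,\qquad
E=\begin{pmatrix}E_{\rm br}+E_+&E_\times\\E_\times&E_{\rm br}-E_+\end{pmatrix}.
\end{equation}

For this metric, $dU$ is null and covariantly constant. The only independent curvature components are $R_{aUbU}=E_{ab}$, so $R_{UU}=2E_{\rm br}$ and $R=0$. Any functions $\phi(U)$ and $\lambda(U)$ solve \eqref{E2}, and only the $UU$ component of \eqref{E1} is non-trivial. We obtain
\begin{equation}\label{R6}
\result{For every $f$, the null travelling waves are, locally, exactly the metrics \eqref{pp} with $E_+(U)$, $E_\times(U)$, $\phi(U)$, $\lambda(U)$ arbitrary, $F\neq0$, and
\[
E_{\rm br}=\frac{1}{2F}\left(\frac{d^2F}{dU^2}+\frac{d\phi}{dU}\frac{d\lambda}{dU}\right).
\]}
\end{equation}
Waves of this type are known in other modified theories \cite{Kil,Min}. Taking $E_+$, $E_\times$, $\phi-\phi_0$ and $\lambda-\lambda_0$ of compact support in $U$, we get a pulse on any background, regular or critical. There is no conflict with \eqref{R3}, because plane fronts are not square integrable in space.

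Consider the freely falling observer $x^a=0$, $U=2V=t$, where $t$ is proper time. The wave propagates along $e_z=-\partial_U+\frac12\partial_V$. For a separation vector $(x,y,z)$ in the parallel frame $(\partial_1,\partial_2,e_z)$, the geodesic deviation equation is
\begin{equation}\label{dev}
\begin{cases}
\ddot x=-(E_{\rm br}+E_+)\,x-E_\times\,y,\\
\ddot y=-E_\times\,x-(E_{\rm br}-E_+)\,y,\\
\ddot z=0,
\end{cases}
\end{equation}
where a dot now denotes $d/dt$. The functions $E_+$ and $E_\times$ are the tensor polarizations. The function $E_{\rm br}$ produces an isotropic transverse deformation, which is the breathing mode. The longitudinal response vanishes at every amplitude.

The three profiles are independent. To obtain a given $E_{\rm br}$, set $\phi=\phi_0$ and solve $d^2F/dU^2=2E_{\rm br}F$, on any interval where the solution does not vanish. For weak waves, $E_{\rm br}\simeq\partial_t^2\delta F/(2F_0)$, in agreement with \eqref{lin}.

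\section{Exact polarizations via Newman--Penrose scalars}\label{e}

The same content can be expressed invariantly. For the metric \eqref{pp} we use the null tetrad
\begin{equation}
k=\partial_V,\qquad l=\partial_U-\tfrac12E_{ab}x^ax^b\,\partial_V,\qquad
m=\tfrac{1}{\sqrt2}\left(\partial_1+i\partial_2\right),
\end{equation}
with $k\cdot l=-1$ and $m\cdot\bar m=1$. We choose signs so that $\Psi_4=C_{l\bar ml\bar m}$ and $\Phi_{22}=\frac12R_{ll}$. The Ricci tensor is $2E_{\rm br}\,dU^2$, and the only independent Weyl components are $C_{aUbU}=E_{ab}-E_{\rm br}\delta_{ab}$. Therefore
\begin{equation}\label{NP}
\boxed{\Psi_4=E_+-iE_\times,\qquad \Phi_{22}=E_{\rm br},\qquad \Psi_0=\Psi_1=\Psi_2=\Psi_3=0}\ ,
\end{equation}
and all the other Ricci scalars vanish.

The amplitude $\Psi_4$ carries helicity $\pm2$, and $\Phi_{22}$ carries helicity $0$. For the general null wave both are non-zero, while $\Psi_2=\Psi_3=0$. This is the class $N_3$ of Eardley, Lee and Lightman \cite{ELL}. Since the wave vector is null, the $E(2)$ classification applies as it stands, and \eqref{NP} has no remainder terms. Our results for the action \eqref{action} are collected in Table~\ref{tab}.

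\begin{table}[h]
\centering\footnotesize
\begin{tabular}{lllccc}
\toprule
Conditions & Waves & Allowed scalar part & Modes & Mass & Class\\
\midrule
$D_0\neq0$ & integrable & any solution of \eqref{lin} & $+,\times,\mathrm{br}$ & $0$ & $N_3$\\
$D_0=0$, $\beta_0\neq0$ & integrable packets & $\delta\phi=0$ or $\delta\lambda=-3f_2\delta\phi$ & $+,\times,\mathrm{br}$ & $0$ & $N_3$\\
same, with $\delta\lambda=-f_1\delta\phi$ & integrable packets & none & $+,\times$ & $0$ & $N_2$\\
any $f$ & exact, null & any $\phi(U),\lambda(U)$ & $+,\times,\mathrm{br}$ & $0$ & $N_3$\\
$f$ strictly monotone & exact, massive, periodic & constant & none & -- & --\\
\bottomrule
\end{tabular}
\caption{Waves compatible with the full field equations. Here $D=F-6f'$, $\beta=3f''-f'$ and $F\neq0$. For linear waves, the class is that of a general plane-wave component.}
\label{tab}
\end{table}

\section{Conclusions}\label{f}

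We have determined which linear GWs of $R\,[1+f(\Box^{-1}R)]$ gravity come from exact solutions. On regular backgrounds all of them do, including a massless breathing mode. On critical backgrounds one scalar equation disappears at first order and returns at second order as the condition \eqref{quad}. For wave packets, this condition removes every massive component and leaves the two massless branches \eqref{R3}, both of which are realized by exact solutions.

For the model $R+a_1R\Box^{-1}R$, this corrects one part of the picture in \cite{CC} and strengthens the other. The massive mode solves the linearized equations, but it approximates no exact solution, even locally. The transverse breathing polarization and the class $N_3$ are exact properties of the localized theory, on every flat background and for every $f$. A massive scalar packet would instead point to further terms, such as $R\Box^{-2}R$, whose massive modes are integrable by \eqref{R4}.

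The analysis has three limits. First, the classification \eqref{R3} does not cover the doubly degenerate backgrounds with $F_0=6f_1=18f_2$, which cannot occur for linear $f$. The results \eqref{R2}, \eqref{R5} and \eqref{R6} still apply there. Second, integrability is proved on bounded regions of arbitrary size, with a range of $\epsilon$ that may depend on the region. Third, we have worked in vacuum. How matter sources excite the two branches of a critical background remains to be studied.

\end{document}
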